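\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\title[Gravitating vortices with negative coupling]{Gravitating vortices and the\\ K\"ahler--Yang--Mills equations\\ with negative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
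\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
We solve the gravitating vortex equations on a compact Riemann surface of positive genus for every negative coupling constant, every effective divisor and every volume allowed by the Bradlow bound. This gives solutions of the K\"ahler--Yang--Mills equations which were previously known in the weak coupling limit. On the Riemann sphere we solve the equations for all polystable divisors in an explicit range of negative couplings. The constant defining this range is optimal: just beyond it, at large volume, stable divisors supported at three points carry no gravitating vortex, while unstable ones do.
\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\tableofcontents

\section{Introduction}\label{sec:intro}

The K\"ahler--Yang--Mills equations of \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'{\i}a-Prada \cite{AGG} couple the constant scalar curvature problem to the hermite--Yang--Mills problem. For a holomorphic vector bundle $E$ on a compact complex manifold $X$, they ask for a K\"ahler metric on $X$, with scalar curvature $S$, and a hermitian metric on $E$, with curvature $F$, such that
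\begin{equation}\label{eq:KYM}
\begin{split}
i\Lambda F & = \lambda \Id,\\
S - \alpha \Lambda^2 \tr F \wedge F & = c.
\end{split}
\end{equation}
The coupling constant $\alpha\in\RR$ is a free parameter, while $\lambda$ and $c$ are determined by integration.

We study the family of examples found in \cite{AGG1}. Let $\Sigma$ be a compact connected Riemann surface of genus $g$, and $\phi\neq0$ a holomorphic section of a line bundle $L$ of degree $N$ on $\Sigma$, with divisor $D=\sum n_jp_j$. On $X=\Sigma\times\PP^1$, the section $\phi$ defines an extension
\[
0\to L\longrightarrow E\longrightarrow\mathcal{O}_{\PP^1}(2)\to 0.
\]
Given $\tau>0$, we polarize $X$ by the class of $\omega_\tau=\omega+\frac4\tau\omega_{FS}$, where $\omega$ is a K\"ahler form on $\Sigma$ of volume $V$ and the Fubini--Study form has volume $2\pi$. Throughout the paper we assume the Bradlow bound
\begin{equation}\label{eq:Bradlow}
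0<N<\frac{\tau V}{4\pi}.
\end{equation}
By \cite[Theorem 1.1]{AGG1}, the equations \eqref{eq:KYM} have a solution in this class if $g\geq1$ and $\alpha$, of either sign, is sufficiently small, and also if $g=0$, $\alpha\tau N=1$ and $D$ is polystable. Here a divisor on $\PP^1$ is called \emph{stable} if all $n_j<N/2$, \emph{strictly polystable} if it consists of two points of multiplicity $N/2$, \emph{polystable} in either case, and \emph{unstable} if some $n_j>N/2$, as in Geometric Invariant Theory. Our main result removes the smallness assumption on the whole negative half-line, and extends the statement on the sphere to negative couplings.

\begin{theorem}\label{th:KYM}
Let $\alpha<0$ and assume \eqref{eq:Bradlow}. The K\"ahler--Yang--Mills equations on $(X,E)$ have a solution with K\"ahler class $[\omega_\tau]$ in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $g\geq1$;
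\item[\textup{(2)}] $g=0$ and $D$ is strictly polystable;
\item[\textup{(3)}] $g=0$, $D$ is stable and
\begin{equation}\label{eq:range}
|\alpha|\tau N\Big(1-\frac{4\pi N}{\tau V}\Big)<1.
\end{equation}
\end{enumerate}
In particular, for $g=0$ and $-1\leq\alpha\tau N<0$ there are solutions for all polystable divisors and all volumes satisfying \eqref{eq:Bradlow}.
\end{theorem}

Our solutions are $\SU(2)$-invariant. As shown in \cite{AGG1}, invariant solutions amount to solutions of the \emph{gravitating vortex equations}
\begin{equation}\label{eq:GV}
\begin{split}
i\Lambda_\omega F_h + \frac{1}{2}(|\phi|_h^2-\tau) & = 0,\\
S_\omega + \alpha(\Delta_\omega + \tau) (|\phi|_h^2 -\tau) & = c,
\end{split}
\end{equation}
for a K\"ahler form $\omega$ on $\Sigma$ and a hermitian metric $h$ on $L$. Here $S_\omega$ is the Gauss curvature, $\Delta_\omega$ is the non-negative Laplacian, and now $c=2\pi(\chi-2\alpha\tau N)/V$, with $\chi=2-2g$. Thus Theorem \ref{th:KYM} is a consequence of the following.

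\begin{theorem}\label{th:GV}
Under the hypotheses of Theorem \ref{th:KYM}, the equations \eqref{eq:GV} have a smooth solution of volume $V$.
\end{theorem}

Integration of the first equation shows that $N<\tau V/4\pi$ is necessary. Hence Theorem \ref{th:GV} settles the existence problem for gravitating vortices with negative coupling in positive genus. On the sphere one might expect, by analogy, that stability suffices for all $\alpha<0$. This is false.

\begin{theorem}\label{th:three}
Let $g=0$ and let $D=n_1p_1+n_2p_2+n_3p_3$ be supported at three distinct points. Fix $\alpha<0$ and $\tau>0$, and set
\[
\cD=\sin(\pi\alpha\tau N)\prod_{j=1}^3\sin\big(\pi\alpha\tau(N-2n_j)\big).
\]
For all sufficiently large $V$, the equations \eqref{eq:GV} have a solution of volume $V$ if $\cD>0$, and have none if $\cD<0$.
\end{theorem}

If $|\alpha|\tau N$ is slightly larger than $1$, then $\cD<0$ for stable $D$ and $\cD>0$ for unstable $D$. Therefore the constant $1$ in \eqref{eq:range} cannot be increased in Theorem \ref{th:GV}, and for general $\alpha<0$ polystability is neither sufficient nor necessary for \eqref{eq:GV}.

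The work on these equations after \cite{AGG1} has dealt with $\alpha>0$. The case $\alpha\tau N=1$ on the sphere goes back to Yang \cite{Yang}, and Garcia-Fernandez, Pingali and Yao \cite{GPY} proved existence for polystable $D$ and $0<\alpha\tau N\leq1$. Existence in explicit bounded ranges of positive $\alpha$ is proved in \cite{AGGP} for $g\geq2$ and in \cite{AGGPY} for $g\geq1$. The latter paper also proves uniqueness in the absence of automorphisms (see \cite{PY} for \eqref{eq:KYM}), and that polystability is necessary on the sphere. This theory relies on a K\"ahler moment map picture which becomes indefinite for $\alpha<0$. For that sign we know of no earlier result on \eqref{eq:GV} beyond the perturbative one in \cite{AGG1}. We claim nothing new for $\alpha>0$. On the sphere we leave open whether polystability is necessary in the range \eqref{eq:range}, and we have no criterion for general divisors beyond it.

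The proof of Theorem \ref{th:GV} starts from Kazdan--Warner type equations, as in \cite{AGG1}. We eliminate the hermitian metric, in the spirit of the reduction by stages of \cite{AGGPY}, and obtain a non-local mean field equation. For large $|\alpha|$ its functional is unbounded from above and below. We adapt to it the min-max method of Djadli and Malchiodi \cite{DM}, using the retraction onto a curve of Bartolucci, De Marchis and Malchiodi \cite{BDM} and Struwe's monotonicity trick \cite{Struwe}. This solves the equations for values of an auxiliary parameter arbitrarily close to the geometric one.

The main difficulty is to pass to the limit. The model problem, which appears formally as $V\to\infty$, is that of constant curvature metrics with cone angles $2\pi(1+2|\alpha|\tau n_j)$. There the method of \cite{BDM} has to exclude a discrete set of parameters, and solutions can really fail to exist at these \cite{LW}. For gravitating vortices in positive genus no values need to be excluded. A bubble has to be joined to the surface by a long, almost hyperbolic collar, and this collar contributes a term of definite sign to a Pohozaev identity. As a result, blow-up is possible only when the parameter tends to its limit from one side, and we approach from the other. The local analysis follows the pattern of \cite{BM,BT}, and the idea of determining the side from which blow-up occurs comes from the work of Chen and Lin \cite{CL} on the mean field equation.

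\section{The gravitating vortex equations}\label{sec:GV}

In this section we rewrite \eqref{eq:GV} as an elliptic system for two functions and give it a variational formulation. From now on $\alpha<0$.

\subsection{Dimensional reduction and Kazdan--Warner type equations}

Theorem \ref{th:KYM} follows from Theorem \ref{th:GV} by the next result, which holds for every real $\alpha$.

\begin{proposition}[{\cite[Proposition 3.4]{AGG1}}]
The equations \eqref{eq:GV} have a solution $(\omega,h)$ if and only if \eqref{eq:KYM} has an $\SU(2)$-invariant solution on $(X,E)$ with K\"ahler form $\omega+\frac4\tau\omega_{FS}$ and the same coupling constant.
\end{proposition}

Fix a constant curvature K\"ahler form $\omega_0$ of volume $2\pi$, with non-negative Laplacian $\Delta$, and a metric $h_0$ on $L$ with $iF_{h_0}=N\omega_0$. We identify a function $\xi$ with the measure $\xi\omega_0/2\pi$, and write
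\[
\fint\xi=\frac1{2\pi}\int_\Sigma\xi\,\omega_0,\qquad
\langle\xi,\xi'\rangle=\fint(\nabla\xi,\nabla\xi'),\qquad \|\xi\|^2=\langle\xi,\xi\rangle .
\]
Let $\cH\subset W^{1,2}(\Sigma)$ be the Hilbert space of functions of mean zero. The Green operator $G\xi(x)=\fint G(x,\cdot)\xi$ is defined by $\Delta G\xi=\xi-\fint\xi$ and $\fint G\xi=0$, so that $G(x,y)=-\log d(x,y)+O(1)$. We shall use the Moser--Trudinger inequality \cite{Fontana}
\begin{equation}\label{eq:MT}
\log\fint e^\xi\leq\fint\xi+\frac18\|\xi\|^2+C,
\end{equation}
and Jensen's inequality in the following form: if $\varrho\geq0$ and $b=\fint\varrho>0$, then
\begin{equation}\label{eq:Jensen}
\fint\varrho\,\xi\leq\Ent(\varrho)+b\log\fint e^\xi,\qquad\text{where }\Ent(\varrho)=\fint\varrho\log\frac\varrho b .
\end{equation}

Define the constants
\begin{gather*}
\gamma=-2\alpha\tau,\qquad \beta=\gamma N,\qquad \beta_x=\gamma\operatorname{ord}_x\phi\quad(x\in\Sigma),\\
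m=\frac{\gamma\tau V}{2\pi},\qquad s=m-2\beta,\qquad \kappa_0=\frac{2(\chi+\beta)}m .
\end{gather*}
By \eqref{eq:Bradlow} we have $s>0$, and \eqref{eq:range} reads $s\beta<2m$. The function
\[
v_0=\gamma\log\big(|\phi|^2_{h_0}/\tau\big)=-2\sum_j\beta_{p_j}G(p_j,\cdot)+\text{const}
\]
satisfies $\Delta v_0=2\beta$ away from $D$. To $u,f\in C^\infty(\Sigma)$ we associate
\[
v=v_0+f,\qquad\Phi=e^{v/\gamma},\qquad w=u-f,\qquad\mu=e^{w+\gamma\Phi},\qquad\sigma=\Phi\mu,
\]
and for a real parameter $\kappa$ we consider the system
\begin{equation}\label{eq:KW}
\Delta u=\kappa(\mu-m),\qquad\Delta f=\mu-\sigma-2\beta,\qquad\fint\mu=m .
\end{equation}

\begin{lemma}\label{lem:KW}
The formulae $\omega=\mu\omega_0/\gamma\tau$ and $h=e^{f/\gamma}h_0$ identify the solutions of \eqref{eq:KW} for $\kappa=\kappa_0$ with the solutions of \eqref{eq:GV} of volume $V$.
\end{lemma}

\begin{proof}
Every pair $(\omega,h)$ arises from a unique pair $(u,f)$, and $\omega$ has volume $V$ when $\fint\mu=m$. We have $|\phi|^2_h=\tau\Phi$, $iF_h=(N+\Delta f/2\gamma)\omega_0$ and $S_\omega\omega=(\chi+\frac12\Delta\log\mu)\omega_0$. Thus \eqref{eq:GV} becomes
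\[
2\beta+\Delta f=\mu-\sigma,\qquad 2\chi+\Delta w+\mu-\sigma=\kappa_0\mu ,
\]
and it remains to substitute the first equation into the second.
\end{proof}

Set $\theta=1-\kappa$ and $\theta_0=1-\kappa_0$. A solution of \eqref{eq:KW} satisfies $\Delta v=(1-\Phi)\mu$ away from $D$, so $\Phi\leq1$ by the maximum principle. We record that
\begin{equation}\label{eq:basic}
\begin{gathered}
e^w\leq\mu\leq e^{w+\gamma},\qquad 0\leq\sigma\leq\mu,\qquad\fint\sigma=s,\\
\Delta w=\sigma-\theta\mu-(s-\theta m),\qquad s-\theta_0m=2\chi .
\end{gathered}
\end{equation}

\subsection{A variational formulation}

Let $\Theta(t)=\gamma e^{t/\gamma}-t$ for $t\leq0$ and $\Theta(t)=\gamma$ for $t\geq0$. This is a convex function whose derivative is bounded and Lipschitz, and
\begin{equation}\label{eq:Theta}
\max(v_0,-f)\leq v_0+\Theta(v_0+f)\leq\max(v_0,-f)+\gamma .
\end{equation}
For $u\in\cH$, $f\in W^{1,2}(\Sigma)$ and $\kappa\neq0$, put $\cL(u,f)=m\log\fint e^{u+v_0+\Theta(v_0+f)}$ and
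\begin{equation}\label{eq:F}
\cF(u)=\inf_f\Big\{\frac12\|f\|^2+2\beta\fint f+\cL(u,f)\Big\},\qquad
J_\kappa(u)=\frac{\|u\|^2}{2\kappa}-\cF(u).
\end{equation}

\begin{lemma}\label{lem:F}
The infimum in \eqref{eq:F} is attained at a unique $f=f_u$. It satisfies $\Phi\leq1$ and
\begin{equation}\label{eq:fu}
\Delta f=(1-\Phi)\mu_u-2\beta,\qquad\text{where }\mu_u=\frac{m\,e^{u-f+\gamma\Phi}}{\fint e^{u-f+\gamma\Phi}} .
\end{equation}
The functional $\cF$ is bounded below, sequentially weakly continuous and of class $C^1$, and its gradient $u\mapsto G\mu_u$ is a compact map. If $J_\kappa$ has a critical point, then \eqref{eq:KW} has a solution.
\end{lemma}

\begin{proof}
By \eqref{eq:MT} and Rellich's theorem, $\cL$ is $C^1$, and both $\cL$ and its differential take weakly convergent sequences to convergent ones. The expression in braces is convex in $f$. By \eqref{eq:Theta} and Jensen's inequality it is at least
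\[
\frac12\|f\|^2+\max\Big(2\beta\fint f+m\fint v_0,\,-s\fint f\Big).
\]
Hence $\cF$ is bounded below and a minimizer exists. The Euler--Lagrange equation gives $f\in W^{2,p}$ for all finite $p$, and shows that $v$ is harmonic on $\{v>0\}$. This open set omits a neighbourhood of $D$, so it is empty by the maximum principle, and \eqref{eq:fu} follows. Two minimizers have the same gradient by convexity, and then coincide because $\Theta$ is strictly convex on $(-\infty,0]$.

If $u_i\rightharpoonup u$, the sequence $f_{u_i}$ is bounded and its weak limits are minimizers for $u$. So $f_{u_i}\rightharpoonup f_u$. The remaining properties of $\cF$ now follow from
\[
\cL(u',f_{u'})-\cL(u,f_{u'})\leq\cF(u')-\cF(u)\leq\cL(u',f_u)-\cL(u,f_u).
\]
A critical point of $J_\kappa$ solves $\Delta u=\kappa(\mu_u-m)$. Then $u$ and $f_u$ are smooth by elliptic regularity, and we add a constant to $u$ so that $\mu=\mu_u$.
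\end{proof}

\section{Compactness of solutions}\label{sec:compact}

In this section we prove the following one-sided compactness theorem.

\begin{theorem}\label{th:compact}
Assume that $\kappa_0>0$, and that either $g\geq1$, or $g=0$, $D$ is stable and $s\beta<2m$. Let $(u_i,f_i)$ solve \eqref{eq:KW} with parameters $\kappa_i\geq\kappa_0$ tending to $\kappa_0$. Then a subsequence converges smoothly to a solution with parameter $\kappa_0$.
\end{theorem}

We pass to subsequences without comment, and often omit the index $i$. Constants are independent of $i$, and $\nabla^2=4\partial_z\partial_{\bar z}$ denotes the Euclidean Laplacian.

\subsection{Local estimates}

We begin with a lower bound for the total curvature of a bubble.

\begin{lemma}\label{lem:iso}
Let $w_i$ be smooth functions on a closed disc $B\subset\CC$ with centre $q$, with $\int_B e^{w_i}\leq C$ and $|\nabla^2w_i|\leq C(e^{w_i}+1)$. Assume that $e^{w_i}$ converges locally uniformly on $B\setminus\{q\}$, and that $e^{w_i}$ and $-\nabla^2w_i$ converge weakly as measures. If the first limit measure has an atom at $q$, then the second gives $q$ mass at least $4\pi$.
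\end{lemma}

\begin{proof}
Let $\Omega_t=\{w_i>t\}$, which is relatively compact in the open disc for large $t$, and let $I(t)=-\int_{\Omega_t}\nabla^2w_i$. The function $I$ is continuous, as $\nabla^2w_i=0$ almost everywhere on each level set. The pointwise limit of $e^{w_i}$ is integrable, and for fixed $t$ both densities are uniformly bounded outside $\Omega_t$. Consequently, if we let $i\to\infty$ and then $t\to\infty$, the quantity $e^t|\Omega_t|$ tends to $0$, while $\int_{\Omega_t}e^{w_i}$ and $I(t)$ tend to the two masses at $q$.

If the lemma fails, there is $\eta>0$ for which we can find $t_1>0$ and $i$ with
\[
I(t_1)<4\pi-2\eta,\qquad\int_{\Omega_{t_1}}e^{w_i}>\eta,
\]
and with $\varepsilon=e^{t_1}|\Omega_{t_1}|$ as small as we please. At regular values $t$, the isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi|\Omega_t|\leq\int_{\partial\Omega_t}|\nabla w_i|\int_{\partial\Omega_t}|\nabla w_i|^{-1}=-I(t)\frac d{dt}|\Omega_t| .
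\]
If $I\leq4\pi-\eta$ on $[t_1,T]$, it follows that $|\Omega_t|\leq|\Omega_{t_1}|e^{-4\pi(t-t_1)/(4\pi-\eta)}$ there. Hence
\[
\int_{\Omega_{t_1}}e^{\min(w_i,T)}=\varepsilon+\int_{t_1}^Te^t|\Omega_t|\,dt\leq C_\eta\varepsilon ,
\]
and so $I(T)\leq I(t_1)+2CC_\eta\varepsilon<4\pi-\eta$ for small $\varepsilon$. By continuity these estimates hold for all $T$. Thus $\eta\leq C_\eta\varepsilon$, a contradiction.
\end{proof}

Next we work in a holomorphic coordinate disc $\{|z|\leq1\}\subset\Sigma$ which meets $D$ at most at its centre. We write $\omega_0=\frac i2e^\psi dz\wedge d\bar z$, and $B(x,r)$ for Euclidean discs. By \eqref{eq:basic}, $-\nabla^2e^w\leq C(e^{2w}+e^w)$. The mean value inequality for such functions \cite[Theorem 2.1]{Wehrheim} provides $\delta_0>0$ such that, for discs in the chart,
\begin{equation}\label{eq:mean}
\mu(B(x,r))\leq2\delta_0\quad\Longrightarrow\quad r^2\mu(x)\leq C\mu(B(x,r)).
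\end{equation}

Let $|x|\leq\frac14$. Put $d_x=|x|$ if $x\neq0$ and $0\in D$, and $d_x=\frac12$ otherwise. We use polar coordinates $z=x+e^{t+i\vartheta}$, with $r=e^t\leq d_x/2$, and denote averages over $\vartheta$ by a bar. Set
\begin{gather*}
W=w+\psi+2t,\qquad P=e^{W+\gamma\Phi},\qquad m(t)=\mu(B(x,r)),\qquad s(t)=\sigma(B(x,r)),\\
\cE(t)=\int_{|\zeta|\leq1}\min\Big(\frac{|\zeta-x|}r,\frac r{|\zeta-x|}\Big)d\mu(\zeta).
\end{gather*}
Then $m'(t)=\ol P$, and integration of the equations gives
\begin{equation}\label{eq:averages}
\begin{gathered}
\ol W{}'=2-s(t)+\theta m(t)+O(r^2),\qquad \ol W{}''=\ol{(\theta-\Phi)P}+O(r^2),\\
\ol v{}'=2\beta_x-m(t)+s(t).
\end{gathered}
\end{equation}
The Pohozaev identity involves the polynomial
\[
\Gamma_b(M,S)=2M+2bS-\frac\kappa2M^2+\frac12(M-S)^2 .
\]

\begin{lemma}\label{lem:Poh}
Suppose that $\cE(t)\leq\delta_0$. Then, on the circle $|z-x|=r$, we have $P\leq C\cE(t)$, the oscillations of $W$ and $v$ are at most $C$, and
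\[
\big|\Gamma_{\beta_x}(m(t),s(t))-\ol P(t)\big|\leq C\big(\cE(t)^2+r/d_x\big).
\]
The constant $C$ does not depend on $x$ or $t$.
\end{lemma}

\begin{proof}
Let $z$ lie on the circle. The annulus $r/2\leq|\zeta-x|\leq3r/2$ has mass at most $2\cE$, so \eqref{eq:mean} gives $r^2\mu\leq C\cE$ on $B(z,r/4)$. In particular $P\leq C\cE$.

Let $\xi$ be $u$ or $f$. Since $|\Delta\xi|\leq C(\mu+1)$, the gradient of $\xi$ is bounded in $L^1(\Sigma)$, and Green's formula gives
\[
\xi_t-i\xi_\vartheta=-\frac1{2\pi}\int_{|\zeta|\leq1}\frac{z-x}{z-\zeta}\,\Delta\xi(\zeta)\,\omega_0+O(r).
\]
The kernel differs from the characteristic function of $B(x,r)$ by a term of modulus $\min(|\zeta-x|,r)/|z-\zeta|$. Outside $B(z,r/4)$ this is at most five times the integrand of $\cE$, and inside we use the pointwise bound on $\mu$. Hence $|\xi_t-\ol\xi{}'|+|\xi_\vartheta|\leq C(\cE+r)$. For $\psi$ and $v_0$ the same quantity is $O(r/d_x)$. So it is $O(\cE+r/d_x)$ for $W$, $v$ and $Y=W+v$, which bounds the oscillations.

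We have
\begin{gather*}
Y_{tt}+Y_{\vartheta\vartheta}=-\kappa P+O(r^2),\qquad v_{tt}+v_{\vartheta\vartheta}=-(1-\Phi)P,\\
P_t=P\big(Y_t-(1-\Phi)v_t\big).
\end{gather*}
Therefore the average $\Pi(t)$ of $\frac12(Y_t^2-Y_\vartheta^2)-\frac\kappa2(v_t^2-v_\vartheta^2)+\kappa P$ satisfies $|\Pi'|\leq Cr^2\ol{|Y_t|}$ at all radii. As $|Y_t|\leq C(1+r|\nabla u|)$, integration from $-\infty$ gives
\[
\Pi(t)=\tfrac12(2+2\beta_x)^2-2\kappa\beta_x^2+O(r).
\]
On the other hand, by the previous paragraph,
\[
\Pi(t)=\tfrac12(\ol Y{}')^2-\tfrac\kappa2(\ol v{}')^2+\kappa\ol P+O\big((\cE+r/d_x)^2\big).
\]
By \eqref{eq:averages}, $\ol Y{}'=2+2\beta_x-\kappa m(t)+O(r^2)$. Substituting this and the value of $\ol v{}'$, and dividing by $\kappa$, we obtain the last estimate.
\end{proof}

\subsection{Concentration points}

Consider a sequence as in Theorem \ref{th:compact}. We may assume that $\mu_i$ and $\sigma_i$ converge weakly to measures $\mu_\infty\geq\sigma_\infty$. Let $Z$ be the set of atoms of $\mu_\infty$. By \eqref{eq:mean}, each atom has mass at least $\delta_0$, and $\mu_i$ is locally bounded off the finite set $Z$. So we may assume that $u_i-\fint u_i$ and $f_i-\fint f_i$ converge in $C^1_{loc}(\Sigma\setminus Z)$. The means of $w_i$ and $f_i$ are bounded above, by Jensen's inequality and by $v_i\leq0$, and we may assume that they converge in $[-\infty,\infty)$.

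If $Z$ is empty, the identities $\fint\mu_i=m$ and $\fint\sigma_i=s$ show that both limits are finite, and elliptic estimates give smooth convergence. It remains to rule out $Z\neq\emptyset$. For $q\in Z$, let $m_q$ and $s_q$ be the masses of $\mu_\infty$ and $\sigma_\infty$ at $q$, and let $\nu_q=s_q-\theta_0m_q$. When $\Gamma_b$ is evaluated on limiting masses, we take $\kappa=\kappa_0$.

\begin{lemma}\label{lem:atoms}
Let $q\in Z$.
\begin{enumerate}
\item[\textup{(1)}] We have $\Gamma_{\beta_q}(m_q,s_q)=0$ and $\nu_q\geq2$.
\item[\textup{(2)}] If $\fint w_i\to-\infty$, then $\mu_\infty$ is supported on $Z$ and $\sum_{p\in Z}\nu_p=2\chi$. Otherwise $\nu_q=2$.
\item[\textup{(3)}] If $\nu_q=2$, then $\theta_0(m_q-s_q)^2\geq4$, $m_q-s_q>4\beta_q$, and $\sigma_\infty$ is supported on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a chart centred at $x=q$.

(1) By dominated convergence, $\limsup_i\cE(t)\to0$ as $t\to-\infty$. So the equality follows from Lemma \ref{lem:Poh}. The inequality is Lemma \ref{lem:iso}.

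(2) In the first case $\mu_i\to0$ locally uniformly off $Z$, and we use \eqref{eq:basic}. In the second case $\ol W$ converges to a function $\ol W_\infty$ whose derivative tends to $2-\nu_q$ as $t\to-\infty$. Since $e^{\ol W_\infty}$ is integrable near $-\infty$, we get $\nu_q\leq2$.

(3) Put $b=m_q-s_q\geq0$. Then $\kappa_0m_q=2+b$ and $\kappa_0s_q=2+\theta_0b$, and the equality in (1) becomes
\[
\theta_0b^2=4+4\beta_q\kappa_0s_q=4+4\beta_q(2+\theta_0b).
\]
This gives the two inequalities. If $\fint f_i$ were bounded, $\ol v$ would converge to a non-positive function whose derivative tends to $2\beta_q-b<0$ as $t\to-\infty$, which is impossible. Hence $\Phi_i\to0$ locally uniformly off $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact} for $g=0$]
Suppose that $Z\neq\emptyset$. If some $\nu_q>2$, then parts (1) and (2) of Lemma \ref{lem:atoms} give $Z=\{q\}$ and $(m_q,s_q)=(m,s)$. Using $\kappa_0m=4+2\beta$ we find $0=\Gamma_{\beta_q}(m,s)=(2\beta_q-\beta)s$, contradicting stability.

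So $\nu_q=2$ for all $q\in Z$. By part (3), $\theta_0>0$ and $4=s-\theta_0m\leq\sum\nu_q$, so that $Z$ has at least two points. Since $\sum(m_q-s_q)\leq2\beta$, part (3) now gives $\theta_0\beta^2\geq4$. But $\theta_0=(s-4)/m$, and therefore
\[
\theta_0\beta^2-4=\frac{(\beta+2)(s\beta-2m)}m<0 .\qedhere
\]
\end{proof}

\subsection{The collar estimate}

The next lemma is the only place where we use $\kappa_i\geq\kappa_0$.

\begin{lemma}\label{lem:collar}
Assume that $\fint w_i$ is bounded, and let $q\in Z$. Along a subsequence, there are a fixed neighbourhood $U_q$ of $q$ and numbers $\varepsilon_i>0$ such that
\[
\sigma_i(U_q)\leq s_q-\varepsilon_i,\qquad\exp\Big(\frac1\gamma\fint f_i\Big)=o(\varepsilon_i).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:atoms}, $\nu_q=2$, $\theta_0>0$ and $m_q-s_q>4\beta_q$. Take a chart centred at $q$ containing no other point of $Z\cup D$. If $q\in D$, let $x_i=q$. Otherwise let $x_i$ be a maximum point of $w_i$ in the chart, so that $x_i\to q$. We use polar coordinates centred at $x_i$.

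\emph{Step 1: the collar.} Let $\delta\in(0,\delta_0/4)$ be small. The constants $C$, $R$ and $a$ below do not depend on $\delta$. Fix $t_0$ such that
\[
e^{t_0}\leq\delta,\qquad\mu_\infty(B(q,e^{t_0}))<m_q+\delta/4,\qquad\limsup_i\cE(t_0)<\delta,
\]
and define $t_i<t_0$ by $m(t_0)-m(t_i)=\delta$. Then $t_i\to-\infty$. For large $i$ and $t\in[t_i,t_0]$, the numbers $m(t)$ and $s(t)$ are within $2\delta$ of $m_q$ and $s_q$. By \eqref{eq:averages} there is $a\in(0,\frac12]$ such that, for small $\delta$,
\begin{equation}\label{eq:slopes}
|\ol W{}'|\leq C\delta\leq a/2,\qquad\ol v{}'\leq-\gamma a\qquad\text{on }[t_i,t_0].
\end{equation}
On this interval $\cE(t)\leq2\delta+me^{-(t-t_i)}$. So Lemma \ref{lem:Poh} applies on $[t_i+R,t_0]$ for a large constant $R$. Since $\ol v(t_i)\leq0$, we obtain
\begin{equation}\label{eq:decay}
e^{\ol W}\leq\ol P\leq Ce^{\ol W},\qquad\Phi\leq Ce^{-a(t-t_i)}\qquad\text{on }[t_i+R,t_0].
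\end{equation}
We increase $R$ so that $\Phi\leq\theta_0/4$ there.

\emph{Step 2: if $\delta$ is small, $\ol W(t_i+R)$ is bounded below as $i\to\infty$.} Suppose instead that it tends to $-\infty$. By \eqref{eq:averages}, the function $W_1=\ol W+Ce^{2t}$ satisfies $W_1''\geq C^{-1}e^{W_1}$ on $[t_i+R,t_0]$. Comparison with the solutions of the corresponding equation which blow up at both ends of an interval gives $e^{\ol W(t)}\leq Cd^{-2}$, where $d$ is the distance from $t$ to $\{t_i+R,t_0\}$. Thus the part of the interval where $d\geq T$ carries $\mu$-mass at most $C/T$. For fixed $T$, the mass of $[t_i+R,t_i+R+T]$ tends to zero by \eqref{eq:slopes} and \eqref{eq:decay}, and that of $[t_0-T,t_0]$ is eventually less than $\delta/4$. It follows that
\begin{equation}\label{eq:innermass}
m(t_i+R)-m(t_i)\geq\delta/2\qquad\text{for large }i.
\end{equation}

Consider the rescaled functions $\tilde w_i(\zeta)=w_i(x_i+e^{t_i}\zeta)+2t_i$. The rescaled measures $\mu_i$, $\sigma_i$ have weak limits on $\CC$. By \eqref{eq:mean}, the set $Z'$ of atoms of the first limit is finite and contained in $\{|\zeta|\leq1\}$. Off $Z'$ the functions $\tilde w_i$ are locally bounded above, with locally bounded Laplacian. They tend to $-\infty$ on $|\zeta|=e^R$, and hence locally uniformly off $Z'$ by Harnack's inequality. So both limit measures are supported on $Z'$, and their total masses $m_*$, $s_*$ are within $2\delta$ of $m_q$, $s_q$. By \eqref{eq:innermass}, $Z'$ contains a point $q'$ with $|q'|=1$. By Lemma \ref{lem:iso}, each point of $Z'$ contributes at least $2$ to $s_*-\theta_0m_*\leq2+4\delta$. Hence $Z'=\{q'\}$.

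If $q\notin D$, then $\max\tilde w_i=\tilde w_i(0)\to-\infty$, which is absurd. If $q\in D$, we apply Lemma \ref{lem:Poh} with centre $x=e^{t_i}q'$ and radius $\rho e^{t_i}$, for small $\rho$. Here $\beta_x=0$, $r/d_x=\rho$ and $\limsup_i\cE\leq C\rho$. Letting $i\to\infty$ and then $\rho\to0$ gives $\Gamma_0(m_*,s_*)=0$. For small $\delta$ this is impossible, since $\Gamma_0(m_q,s_q)=-2\beta_qs_q<0$.

\emph{Step 3: the shortest circle.} We now fix $\delta$. Let $t_i^*$ be a minimum point of $\ol W$ on $[t_i+R,t_0]$, and put
\[
\eta_i=e^{\ol W(t_i^*)},\qquad d_i=\min(t_i^*-t_i,\,t_0-t_i^*).
\]
The integral of $e^{\ol W}$ over this interval is at most $\delta$, so $\eta_i\to0$. At the endpoints $\ol W$ is bounded below, by Step 2 and the hypothesis on $\fint w_i$. Hence \eqref{eq:slopes} gives $\eta_i\geq C_\delta^{-1}e^{-ad_i/2}$. Therefore
\[
d_i\to\infty,\qquad e^{-ad_i}=o(\eta_i),\qquad\ol W{}'(t_i^*)=0 .
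\]
Moreover $e^{t_i^*}\leq e^{-d_i}=o(\eta_i)$, and
\[
\cE(t_i^*)\leq C\int_{t_i+R}^{t_0}e^{-|t-t_i^*|}e^{\ol W(t)}dt+Ce^{-d_i}=O(\eta_i).
\]
Write $M_i=m(t_i^*)$ and $S_i=s(t_i^*)$. By Lemma \ref{lem:Poh} and \eqref{eq:averages},
\[
\Gamma_{\beta_q}(M_i,S_i)\geq(1-o(1))\eta_i,\qquad S_i-(1-\kappa_i)M_i-2=o(\eta_i).
\]
We insert these estimates in the algebraic identity
\[
2\theta\,\Gamma_{\beta_q}(M,S)=(S-\theta M-2)^2-p_\kappa(S),\qquad p_\kappa(S)=\kappa S^2-4(1+\theta\beta_q)S+4 .
\]
For $S\geq0$, $p_\kappa(S)$ is non-decreasing in $\kappa$. As $\kappa_i\geq\kappa_0$, we get $p_{\kappa_0}(S_i)\leq-\theta_0\eta_i$ for large $i$. The convex polynomial $p_{\kappa_0}$ vanishes at $s_q$, where its derivative is $2\theta_0(m_q-s_q-4\beta_q)>0$. Hence $S_i\leq s_q-2\varepsilon_i$, with $\varepsilon_i$ a fixed positive multiple of $\eta_i$.

By \eqref{eq:decay}, $\Phi=o(\varepsilon_i)$ uniformly on $[t_i^*,t_0]$. So $s(t_0)\leq s_q-\varepsilon_i$, and we take $U_q=B(q,e^{t_0}/2)$. Finally, on the circle $t=t_0$ the function $\Phi$ is comparable to $\exp(\gamma^{-1}\fint f_i)$, which gives the second assertion.
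\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact} for $g\geq1$]
Suppose that $Z\neq\emptyset$. Since $\chi\leq0$, Lemma \ref{lem:atoms} shows that $\fint w_i$ is bounded and that $s=\sum_{q\in Z}s_q$. Apply Lemma \ref{lem:collar} at each $q\in Z$ in turn, obtaining $U_q$ and $\varepsilon_{i,q}$. Outside $\bigcup U_q$ we have $\sigma_i\leq C\exp(\gamma^{-1}\fint f_i)$. Thus, for large $i$,
\[
s=\sigma_i(\Sigma)\leq\sum_{q\in Z}(s_q-\varepsilon_{i,q})+C\exp\Big(\frac1\gamma\fint f_i\Big)<\sum_{q\in Z}s_q=s,
\]
a contradiction.
\end{proof}

\section{Existence of gravitating vortices for negative coupling}\label{sec:existence}

In this section we find critical points of $J_\kappa$ and prove Theorem \ref{th:GV}. Until Section \ref{sec:proof} we take $\kappa>0$.

\subsection{Lower and upper bounds for the functional}

Given an integer $\ell\geq1$ and $\rho>0$, we call $u\in\cH$ \emph{$(\ell,\rho)$-spread} if there are closed sets $\Omega_1,\dots,\Omega_\ell\subset\Sigma$, at mutual distance at least $\rho$, each carrying at least a fraction $\rho$ of the measure $e^u\omega_0$. For sets so separated, and $\delta>0$, one has the inequality of Chen and Li \cite{ChenLi} in the form
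\begin{equation}\label{eq:localMT}
\sum_j\log\int_{\Omega_j}e^\xi\omega_0\leq\frac{1+\delta}8\|\xi\|^2+C_{\ell,\rho,\delta},\qquad\xi\in\cH .
\end{equation}
To see this, split $\xi=\xi_1+\xi_2$ at a large eigenvalue of $\Delta$. Then $|\xi_1|\leq C\|\xi\|$, while $\fint\xi_2^2$ is at most a small multiple of $\|\xi\|^2$. Now apply \eqref{eq:MT} to the products of $\xi_2$ with cut-off functions having disjoint supports, and add.

\begin{lemma}\label{lem:lower}
Suppose that for some $\lambda\in[0,2\ell/s)$ the quadratic form
\[
q_\lambda(y_1,y_2)=\frac{y_1^2}{2\kappa}-y_1y_2+\frac{y_2^2}2+\Big(1-\frac{s\lambda}{2\ell}\Big)\frac{y_2^2}\beta-\frac s{8\ell}(y_1-\lambda y_2)^2
\]
is positive definite. Then for each $\rho>0$ there is $C>0$ such that $J_\kappa(u)\geq C^{-1}\|u\|^2-C$ for all $(\ell,\rho)$-spread $u$.
\end{lemma}

\begin{proof}
For any $u\in\cH$, let $f\in\cH$ minimize the convex coercive functional $\frac12\|f\|^2+2\beta\log\fint e^{u-f}$. Then $f=G\varrho$ with $\varrho=2\beta e^{u-f}/\fint e^{u-f}$, so $f$ is continuous and
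\[
\Ent(\varrho)=\langle f,u-f\rangle-2\beta\log\fint e^{u-f}.
\]
We test \eqref{eq:F} with $f+\log\fint e^{u-f}-\log\fint e^{u+v_0}$. By \eqref{eq:Theta} this gives
\[
\cF(u)\leq\frac12\|f\|^2+2\beta\log\fint e^{u-f}+s\log\fint e^{u+v_0}+C,
\]
that is,
\begin{equation}\label{eq:Jlower}
J_\kappa(u)\geq\frac{\|u\|^2}{2\kappa}-\langle u,f\rangle+\frac{\|f\|^2}2+\Ent(\varrho)-s\log\fint e^{u+v_0}-C .
\end{equation}
Taking $\xi=2f/\beta$ in \eqref{eq:Jensen} and using \eqref{eq:MT}, we find
\begin{equation}\label{eq:HLS}
\Ent(\varrho)\geq\|f\|^2/\beta-C .
\end{equation}

Now let $u$ be $(\ell,\rho)$-spread, and let $x_j$ be a maximum point of $f$ on $\Omega_j$. For $\xi=(2-\delta)\sum_jG(x_j,\cdot)$ the mean of $e^\xi$ is uniformly bounded, so \eqref{eq:Jensen} gives $(2-\delta)\sum_jf(x_j)\leq\Ent(\varrho)+C$. Since $v_0$ is bounded above, \eqref{eq:localMT} yields
\begin{align*}
\ell\log\fint e^{u+v_0}&\leq\lambda\sum_jf(x_j)+\sum_j\log\int_{\Omega_j}e^{u-\lambda f}\omega_0+C\\
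&\leq\frac\lambda{2-\delta}\Ent(\varrho)+\frac{1+\delta}8\|u-\lambda f\|^2+C .
\end{align*}
Insert this in \eqref{eq:Jlower}. For small $\delta$ the remaining coefficient of $\Ent(\varrho)$ is positive, and we apply \eqref{eq:HLS}. This bounds $J_\kappa(u)+C$ from below by a quadratic form in $(u,f)$ whose coefficients tend to those of $q_\lambda$ as $\delta\to0$.
\end{proof}

Let $K\subset\Sigma$ be compact and $\beta_K=\max_{x\in K}\beta_x$. Let $K_k$ be the space of probability measures supported on at most $k$ points of $K$, with the weak topology. Denote by $\varrho_{x,r}$ the characteristic function of the geodesic disc with centre $x$ and radius $r$, normalized to have mean one. For $a\in[s,m]$ and $\eta=\sum t_j\delta_{x_j}\in K_k$, define
\[
u_{\eta,r}=\kappa a\sum_jt_j\,G\varrho_{x_j,r}\in\cH .
\]
This function depends continuously on $\eta$.

\begin{lemma}\label{lem:upper}
Suppose that $a\in[s,m]$ satisfies
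\begin{equation}\label{eq:test}
\kappa a^2-(a-s)^2>4k(a+s\beta_K).
\end{equation}
Then, as $r\to0$ and uniformly in $\eta\in K_k$, we have $J_\kappa(u_{\eta,r})\to-\infty$, and for each $\varepsilon>0$ the fraction of $e^{u_{\eta,r}}\omega_0$ lying outside the $\varepsilon$-neighbourhood of the support of $\eta$ tends to zero.
\end{lemma}

\begin{proof}
Write $u=u_{\eta,r}$, $\varrho=\sum t_j\varrho_{x_j,r}$ and $I=\|G\varrho\|^2=\fint\varrho\,G\varrho$. The function $\hat\mu=a\varrho+m-a$ has mean $m$, and $\hat\mu\geq s\varrho$. By \eqref{eq:Jensen} and \eqref{eq:Theta}, for every $f$,
\[
\cL(u,f)\geq\kappa a^2I+s\fint\varrho v_0-\fint(\hat\mu-s\varrho)f-\Ent(\hat\mu).
\]
Since $\hat\mu-s\varrho-2\beta=(a-s)(\varrho-1)$, we also have
\[
\frac12\|f\|^2+2\beta\fint f-\fint(\hat\mu-s\varrho)f\geq-\frac12(a-s)^2I .
\]
Consequently
\[
J_\kappa(u)\leq-\frac12\big(\kappa a^2-(a-s)^2\big)I+\Ent(\hat\mu)-s\fint\varrho v_0 .
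\]
From $G\varrho_{x,r}=-\log\max(r,d(x,\cdot))+O(1)$ and $\sum t_j^2\geq1/k$ we get
\[
I\geq\frac1k\log\frac1r-C,\qquad-\fint\varrho v_0\leq2\beta_K\log\frac1r+C .
\]
As $\hat\mu/m\leq Cr^{-2}$ and $\fint\log(\hat\mu/m)\leq0$, we have $\Ent(\hat\mu)\leq2a\log\frac1r+C$. The first assertion now follows from \eqref{eq:test}. For the second, note that $\kappa a>4k$ and that some $t_j\geq1/k$. Hence $\fint e^u\geq C^{-1}r^{-2}$, whereas $u\leq C_\varepsilon$ outside the $\varepsilon$-neighbourhood of the support.
\end{proof}

\subsection{The min-max argument}

\begin{proposition}\label{prop:minmax}
Assume either that $g\geq1$, $k\geq1$ and $K$ is a smooth non-separating simple closed curve disjoint from $D$, or that $g=0$, $k=1$ and $K=\Sigma$. Suppose that $\kappa_1>0$ satisfies the hypotheses of Lemma \ref{lem:lower}, with $\ell=k+1$, and of Lemma \ref{lem:upper}. Then $J_\kappa$ has a critical point for values $\kappa>\kappa_1$ arbitrarily close to $\kappa_1$.
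\end{proposition}

\begin{proof}
If $g=0$, let $\Psi\colon\Sigma\to\RR^3$ be a homeomorphism onto the unit sphere. If $g\geq1$, the surface retracts onto $K$. So there is a continuous map $\zeta\colon\Sigma\to S^1\subset\CC$ which restricts to a homeomorphism on $K$, and we let $\Psi=(\zeta,\zeta^2,\dots,\zeta^k)\colon\Sigma\to\CC^k$.

In both cases the convex hull $\cC$ of $\Psi(\Sigma)=\Psi(K)$ has $0$ in its interior, and $\eta\mapsto\int\Psi\,d\eta$ is a homeomorphism $K_k\to\partial\cC$. For $g\geq1$ this is Carath\'eodory's theorem on trigonometric moments. Indeed, the barycentre of a probability measure on $K$ lies in $\partial\cC$ exactly when some non-zero non-negative trigonometric polynomial of degree at most $k$ vanishes on its support, that is, when the support has at most $k$ points. Such a measure is determined by its moments of orders $-k,\dots,k$, by the Vandermonde determinant. We denote the inverse homeomorphism by $y\mapsto\eta(y)$.

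Let $\cB(u)=\fint\Psi e^u/\fint e^u$. The probability measures on $\Sigma$ for which $\Psi$ has integral zero form a weakly compact set, and each has at least $k+1$ points in its support. Hence there is $\rho>0$ such that every $u\in\cB^{-1}(0)$ is $(k+1,\rho)$-spread. Choose $\kappa_2>\kappa_1$ so close to $\kappa_1$ that Lemma \ref{lem:lower} still applies. Since $J_\kappa$ decreases with $\kappa$, there is $C_0$ such that $J_\kappa\geq-C_0$ on $\cB^{-1}(0)$ for all $\kappa\in[\kappa_1,\kappa_2]$.

Form the functions $u_{\eta,r}$ using $\kappa_1$. By Lemma \ref{lem:upper}, for small $r$ we have $J_\kappa(u_{\eta,r})\leq-C_0-1$ for all $\eta\in K_k$ and $\kappa\geq\kappa_1$. By the same lemma, $\cB(u_{\eta(y),r})$ is uniformly close to the convex hull of $\Psi(\operatorname{supp}\eta(y))$, which is a convex subset of $\partial\cC$ containing $y$. So we can fix $r$ such that, in addition, the segment from $y$ to $\cB(u_{\eta(y),r})$ avoids $0$ for all $y\in\partial\cC$.

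Call a continuous map $U\colon\cC\to\cH$ admissible if $U(y)=u_{\eta(y),r}$ on $\partial\cC$. By the Brouwer degree, $\cB\circ U$ has a zero for every admissible $U$. Therefore
\[
M(\kappa)=\inf_U\max_\cC J_\kappa\circ U\geq-C_0,\qquad\kappa\in[\kappa_1,\kappa_2].
\]
The function $M$ is monotone, hence differentiable almost everywhere. We show that $J_\kappa$ has a critical point whenever $M$ is differentiable at $\kappa\in(\kappa_1,\kappa_2)$. For small $\varepsilon>0$ choose an admissible $U_\varepsilon$ with
\[
\max J_\kappa\circ U_\varepsilon\leq\max J_{\kappa-\varepsilon}\circ U_\varepsilon\leq M(\kappa)+C\varepsilon .
\]
If $u$ lies in its image and $J_\kappa(u)\geq M(\kappa)-\varepsilon$, then $J_{\kappa-\varepsilon}(u)-J_\kappa(u)\leq(C+1)\varepsilon$. So $\|u\|\leq R$, with $R$ independent of $\varepsilon$.

Suppose that $J_\kappa$ has no critical point. Since $\nabla\cF$ is compact, $\|\nabla J_\kappa\|$ has a positive lower bound on the ball of radius $R+1$. The deformation lemma \cite[Lemma 2.3]{Willem} then provides $\delta\in(0,\frac12)$ and a continuous self-map of $\cH$ which does not increase $J_\kappa$, is the identity on $\{J_\kappa<M(\kappa)-2\delta\}$, and takes $\{J_\kappa\leq M(\kappa)+\delta,\ \|u\|\leq R\}$ into $\{J_\kappa\leq M(\kappa)-\delta\}$. For small $\varepsilon$, its composition with $U_\varepsilon$ is admissible and has maximum less than $M(\kappa)$, a contradiction.
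\end{proof}

\subsection{Proof of the existence theorem}\label{sec:proof}

By Lemma \ref{lem:KW}, we have to solve \eqref{eq:KW} for $\kappa=\kappa_0$.

\begin{proof}[Proof of Theorem \ref{th:GV} in case \textup{(1)}]
If $\kappa_0=0$, Lemma \ref{lem:F} with $u=0$ gives a solution, after adding a constant to $u$. If $\kappa_0<0$, the functional $-J_{\kappa_0}$ is coercive and weakly lower semicontinuous, so it attains its minimum.

Let $\kappa_0>0$. Since $\chi\leq0$, we have $\theta_0=(s-2\chi)/m\geq s/m>(s/m)^2$. For every $\kappa>\kappa_0$ sufficiently close to $\kappa_0$, it follows that $s/m<\sqrt\theta<1$, and that $\lambda=1-\sqrt\theta$ satisfies
\[
2k<s\lambda<2(k+1)
\]
for some integer $k\geq0$. As $\kappa+\lambda^2=2\lambda$, the Cauchy--Schwarz inequality gives
\begin{align*}
(y_1-\lambda y_2)^2=\big(\sqrt\theta\,y_1+\lambda(y_1-y_2)\big)^2&\leq2\lambda\Big(\frac\theta\kappa y_1^2+(y_1-y_2)^2\Big)\\
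&=4\lambda\Big(\frac{y_1^2}{2\kappa}-y_1y_2+\frac{y_2^2}2\Big).
\end{align*}
Hence $q_\lambda$ is positive definite for $\ell=k+1$. If $k=0$, then $J_\kappa$ is coercive by Lemma \ref{lem:lower}, and attains its minimum. If $k\geq1$, take $K$ as in Proposition \ref{prop:minmax}, so that $\beta_K=0$, and take $a=s/\sqrt\theta\in[s,m]$. Then $\kappa a^2-(a-s)^2=2as\lambda>4ka$, which is \eqref{eq:test}, and the proposition applies with $\kappa_1=\kappa$.

In both cases we obtain solutions of \eqref{eq:KW} for a sequence of parameters decreasing to $\kappa_0$. Theorem \ref{th:compact} concludes the proof.
\end{proof}

On the sphere, $\kappa_0=(4+2\beta)/(s+2\beta)>0$, and minimization over $y_2$ gives
\begin{equation}\label{eq:sphereform}
\frac{y_1^2}{2\kappa_0}-y_1y_2+\Big(\frac12+\frac1\beta\Big)y_2^2\geq\frac{s\,y_1^2}{4(2+\beta)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:GV} in case \textup{(2)}]
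Choose $\omega_0$ so that the two points of $D$ are the poles $z=0,\infty$. Consider the subspace of $\cH$ formed by the even functions of $t=\log|z|$. By the uniqueness of $f_u$, the gradient of $J_{\kappa_0}$ is tangent to this subspace, so it suffices to prove coercivity there. By \eqref{eq:Jlower}, \eqref{eq:HLS} and \eqref{eq:sphereform},
\[
J_{\kappa_0}(u)\geq\frac{s\|u\|^2}{4(2+\beta)}-s\log\fint e^{u+v_0}-C .
\]
For even $u$ we have $|u(t)-u(0)|\leq\|u\|\sqrt{|t|/2}$. Thus $|u(0)|\leq C\|u\|$ and
\[
u(t)\leq\frac34(2+\beta)|t|+\frac{\|u\|^2}{6(2+\beta)}+C\|u\| .
\]
Since $e^{v_0}\omega_0\leq Ce^{-(2+\beta)|t|}dt\,d\vartheta$, we obtain $J_{\kappa_0}(u)\geq\frac{s}{12(2+\beta)}\|u\|^2-C\|u\|-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GV} in case \textup{(3)}]
By Theorem \ref{th:compact} it is enough to check the hypotheses of Proposition \ref{prop:minmax} for $\kappa_1=\kappa_0$. For $a=m$, the left-hand side of \eqref{eq:test} equals $4m+2\beta s$. So \eqref{eq:test} with $k=1$ says that $\beta_\Sigma<\beta/2$, which is the stability of $D$.

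It remains to find $\lambda\in[0,4/s)$ such that $q_\lambda$ is positive definite for $\ell=2$. If $\beta<2$, then $\lambda=0$ will do, by \eqref{eq:sphereform}. Let $\beta\geq2$ and $\lambda_0=1-2/\beta$. The hypothesis $s\beta<2m$ is equivalent to $\lambda_0<4/s$. Write $q_\lambda=A_1y_1^2-A_2(\lambda)y_1y_2+A_3(\lambda)y_2^2$, where
\[
A_1=\frac1{2\kappa_0}-\frac s{16},\qquad A_2=1-\frac{s\lambda}8,\qquad A_3=\frac12+\frac1\beta-\frac{s\lambda}{4\beta}-\frac{s\lambda^2}{16}.
\]
With $b=A_2(\lambda_0)>0$, one computes
\[
A_1=\frac{\beta b}{2(\beta+2)},\qquad A_3(\lambda_0)=\frac{(\beta+2)b}{2\beta},\qquad A_2'(\lambda_0)=A_3'(\lambda_0)=-\frac s8 .
\]
Thus $4A_1A_3-A_2^2$ vanishes at $\lambda_0$, with derivative $sb/(2\beta+4)>0$. Any $\lambda$ slightly larger than $\lambda_0$ has the required property.
\end{proof}

\section{The large volume limit and Geometric Invariant Theory}\label{sec:three}

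In this section we prove Theorem \ref{th:three}. We fix $\alpha$ and $\tau$ and let $V\to\infty$, so that $m\to\infty$ and $\kappa_0=(4+2\beta)/m\to0$. The limiting problem concerns spherical metrics with three cone points. (For $\alpha\tau N=1$, the analogous limit was studied by Yao \cite{Yao}.) The condition $\cD>0$ is the known criterion for such a metric with irreducible monodromy to exist, due to Umehara and Yamada \cite{UY}; see also \cite{Eremenko}. We first recall the argument in the form that we need.

\subsection{Spherical metrics with three cone points}

Choose an affine coordinate $z$ in which the $p_j$ are finite, and write $\beta_j=\beta_{p_j}$ and $\omega_0=\frac i2e^\psi dz\wedge d\bar z$. For each $\kappa$ there is a unique rational function $Q_\kappa$, regular away from the $p_j$ and $O(z^{-4})$ at infinity, with
\[
Q_\kappa=-\frac{\beta_j+\frac12(1-\kappa)\beta_j^2}{(z-p_j)^2}+O\Big(\frac1{|z-p_j|}\Big)\qquad\text{at }p_j .
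\]
Indeed, $Q_\kappa\prod(z-p_j)^2$ is a polynomial of degree at most two with three prescribed values. In particular $Q_\kappa$ depends continuously on $\kappa$.

Let $y_1,y_2$ be a local basis of solutions of $y''+\frac12Q_0y=0$, with Wronskian one. The exponents at $p_j$ are $-\beta_j/2$ and $1+\beta_j/2$, and there is no monodromy at infinity. So the monodromy is generated by $T_1,T_2,T_3\in\SL(2,\CC)$, with eigenvalues $e^{\pm i\pi\beta_j}$ and $T_1T_2T_3=\Id$.

\begin{lemma}\label{lem:monodromy}
\textup{(1)} The real solutions of $\Xi_{zz}+\frac12Q_0\Xi=0$ on the complement of a finite set are the functions $\Xi=\sum a_{jk}y_j\bar y_k$, where $A=(a_{jk})$ is a hermitian form invariant under the monodromy. They satisfy $\Xi\,\Xi_{z\bar z}-|\Xi_z|^2=\det A$.

\textup{(2)} If $\cD<0$, no non-zero invariant form is semidefinite. If $\cD>0$, no $\beta_j$ is an integer, and the invariant forms are the real multiples of a positive definite one.
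\end{lemma}

\begin{proof}
(1) Locally $\Xi=b_1y_1+b_2y_2$ with antiholomorphic $b_j$. Since $\Xi$ is real, also $\Xi=\sum\bar b_j\bar y_j$, and hence $\sum(\bar b_j''+\frac12Q_0\bar b_j)\bar y_j=0$. Differentiating in $\bar z$, we see that both coefficients vanish. This gives the local expression. Invariance of $A$ means that $\Xi$ is single-valued, and the last identity is a direct computation.

(2) Let $c_j=\cos\pi\beta_j$. The symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $c_1,c_2,c_3$ has determinant
\[
1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3=4\cD .
\]
If the $T_j$ lie in $\SU(2)$, this is the Gram matrix of the unit quaternions $\Id,T_1,T_1T_2$, so $\cD\geq0$. A definite invariant form allows us to conjugate the $T_j$ into $\SU(2)$. An invariant form of rank one makes them simultaneously triangular, and then their diagonal parts lie in $\SU(2)$. This proves the first assertion.

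If $\cD>0$, then all $|c_j|<1$ and the matrix is positive definite. It is therefore the Gram matrix of three linearly independent unit quaternions, the first of which we may take to be $\Id$. These give an irreducible triple in $\SU(2)$ with product $\Id$ and traces $2c_j$. An irreducible pair in $\SL(2,\CC)$ is determined up to conjugation by its two traces and the trace of its product. So the monodromy is unitarizable and irreducible, and Schur's lemma applies.
\end{proof}

\subsection{Gravitating vortices of large volume}

\begin{proof}[Proof of Theorem \ref{th:three} for $\cD<0$]
Suppose that \eqref{eq:KW}, with $\kappa=\kappa_0$, has solutions for a sequence of volumes tending to infinity. Let $Y=u-\fint u+v_0+\psi$ and $P=e^\psi\mu$. Away from $D$,
\[
\nabla^2Y=-\kappa_0P,\qquad\nabla^2v=-(1-\Phi)P,\qquad P_z=P\big(Y_z-(1-\Phi)v_z\big).
\]
Hence $Y_{zz}-\frac12Y_z^2+\frac{\kappa_0}2v_z^2$ is holomorphic there. Near $p_j$, both $Y$ and $v$ differ from $2\beta_j\log|z-p_j|$ by smooth functions. At infinity, $v$ and $Y+4\log|z|$ are smooth in $1/z$. It follows that
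\begin{equation}\label{eq:Q}
Y_{zz}-\frac12Y_z^2+\frac{\kappa_0}2v_z^2=Q_{\kappa_0}.
\end{equation}

We have $\fint\kappa_0\mu=4+2\beta$ and $\Delta w\leq\kappa_0\mu\leq e^\gamma\kappa_0e^w$. So the mean value inequality \eqref{eq:mean} holds for $\kappa_0\mu$, with constants independent of $V$. Along a subsequence, $\kappa_0\mu$ is therefore locally bounded off a finite set $Z$, which we enlarge to contain $D$ and $\infty$. Off $Z$, the functions $Y$ subconverge in $C^1_{loc}$ to a superharmonic function $Y_\infty$.

The function $\mu-\sigma\geq0$ has mean $2\beta$ and is locally $O(\kappa_0^{-1})$ off $Z$. Its local $L^{4/3}$ norms are thus $O(\kappa_0^{-1/4})$. By elliptic estimates, the same holds for the local $L^2$ norms of $\nabla f$, so $\kappa_0v_z^2\to0$ in $L^1_{loc}$ off $Z$. Passing to the limit in \eqref{eq:Q}, we find that $\Xi=e^{-Y_\infty/2}>0$ solves $\Xi_{zz}+\frac12Q_0\Xi=0$. Since $\log\Xi$ is subharmonic, the associated form has $\det A\geq0$. This contradicts Lemma \ref{lem:monodromy}.
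\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three} for $\cD>0$]
By Lemma \ref{lem:F}, we need a fixed point of the compact map $\mathcal T_V(u)=(4+2\beta)G(\mu_u/m)$ on $\cH$. We claim that, uniformly on bounded sets,
\[
\mathcal T_V(u)\longrightarrow\mathcal T(u)=(4+2\beta)\,G\Big(\frac{e^{u+v_0}}{\fint e^{u+v_0}}\Big)\qquad\text{as }V\to\infty .
\]
By \eqref{eq:fu}, $\Delta f_u\geq-2\beta$, so $f_u\geq\fint f_u-C$. Jensen's inequality then gives $\mu_u/m\leq Ce^u$, with $C$ independent of $V$. The function $(\Phi e^{1-\Phi})^\gamma\mu_u/m$ is a constant multiple of $e^{u+v_0}$. Its $L^1$ distance from $\mu_u/m$ is at most $C\fint(1-\Phi)\mu_u/m=2\beta C/m$. Hence $\mu_u/m\to e^{u+v_0}/\fint e^{u+v_0}$ in $L^1$, and in $L^2$ by interpolation and \eqref{eq:MT}. This proves the claim. By the stability of the Leray--Schauder degree, it now suffices to find a non-degenerate fixed point of $\mathcal T$.

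Take the positive definite invariant form with $\det A=1/8$, and set $Y=-2\log\Xi$. Then $\nabla^2Y=-e^Y$. Since $\beta_j$ is not an integer, $A$ is diagonal in a Frobenius basis at $p_j$, so $\Xi$ is comparable to $|z-p_j|^{-\beta_j}$ there. At infinity it is comparable to $|z|^2$. Thus $u=Y-v_0-\psi$ is bounded, and solves $\Delta u=e^{u+v_0}-4-2\beta$ on the whole sphere. So $u-\fint u$ is a fixed point of $\mathcal T$.

A fixed vector of the differential of $\mathcal T$ at this point gives, after adding a constant, a function $\xi\in C^2(\PP^1)$ with $\nabla^2\xi=-e^Y\xi$. Then $(\xi_{zz}-Y_z\xi_z)\,dz^2$ is a meromorphic quadratic differential on $\PP^1$ with at most three poles, all simple. So it vanishes, which means that $\xi\Xi$ also solves the equation in Lemma \ref{lem:monodromy}. By that lemma $\xi$ is constant. Hence the fixed point is non-degenerate.
\end{proof}

\begin{thebibliography}{99}

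\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'{\i}a-Prada, \emph{Coupled equations for K\"ahler metrics and Yang--Mills connections}, Geom. Topol. \textbf{17} (2013), 2731--2812.

\bibitem{AGG1} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'{\i}a-Prada, \emph{Gravitating vortices, cosmic strings, and the K\"ahler--Yang--Mills equations}, Comm. Math. Phys. \textbf{351} (2017), 361--385; arXiv:1510.03810.

\bibitem{AGGP} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'{\i}a-Prada and V. P. Pingali, \emph{Gravitating vortices and the Einstein--Bogomol'nyi equations}, Math. Ann. \textbf{379} (2021), 1651--1684.

\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'{\i}a-Prada, V. P. Pingali and C. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.

\bibitem{BDM} D. Bartolucci, F. De Marchis and A. Malchiodi, \emph{Supercritical conformal metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011), no. 24, 5625--5643.

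\bibitem{BT} D. Bartolucci and G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. \textbf{55} (2002), 728--771.

\bibitem{ChenLi} W. Chen and C. Li, \emph{Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. \textbf{1} (1991), 359--372.

\bibitem{DM} Z. Djadli and A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008), 813--858.

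\bibitem{Eremenko} A. Eremenko, \emph{Metrics of positive curvature with conic singularities on the sphere}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3349--3355.

\bibitem{Fontana} L. Fontana, \emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds}, Comment. Math. Helv. \textbf{68} (1993), 415--454.

\bibitem{GPY} M. Garcia-Fernandez, V. P. Pingali and C. Yao, \emph{Gravitating vortices with positive curvature}, Adv. Math. \textbf{388} (2021), 107851.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. \textbf{172} (2010), 911--954.

\bibitem{PY} V. P. Pingali and C. Yao, \emph{Uniqueness for the K\"ahler--Yang--Mills equations}, arXiv:2608.24532.

\bibitem{Struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

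\bibitem{UY} M. Umehara and K. Yamada, \emph{Metrics of constant curvature $1$ with three conical singularities on the $2$-sphere}, Illinois J. Math. \textbf{44} (2000), 72--94.

\bibitem{Wehrheim} K. Wehrheim, \emph{Energy quantization and mean value inequalities for nonlinear boundary value problems}, J. Eur. Math. Soc. \textbf{7} (2005), 305--318; numbering as in arXiv:math/0405484.

\bibitem{Willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{Yang} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. \textbf{170} (1995), 541--582.

\bibitem{Yao} C. Yao, \emph{The dissolving limit and large volume limit of Einstein--Bogomol'nyi metrics}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
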